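\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vand}{\operatorname{Vand}}

\begin{document}

\title[A SHORT PROOF OF PETERSON'S ISOMORPHISM]{A SHORT PROOF OF PETERSON'S
ISOMORPHISM FOR LAGRANGIAN AND ORTHOGONAL GRASSMANNIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheong identified the quantum cohomology rings of the Lagrangian and maximal
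orthogonal Grassmannians with the coordinate rings of three curves in the dual
groups. We prove this by one argument for types $B$, $C$ and $D$, which
recovers a point of the curve from the first row of its matrix. We then give
short derivations of Cheong's Vafa-Intriligator type formulas and of the
results on total positivity, with a correction for $LG(2)$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

The small quantum cohomology ring of a homogeneous space is a commutative
algebra whose structure constants count rational curves. According to Peterson,
its spectrum lies in the flag variety of the Langlands dual group. For a
minuscule space he also described the spectrum as a curve $\V$ in the dual group
itself, consisting of unipotent elements that commute with a principal nilpotent
$e$. Rietsch \cite{R} proved this description for ordinary Grassmannians.

Cheong \cite{Ch} treated the odd and even maximal orthogonal Grassmannians
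$OG^o(n)$ and $OG^e(n)$, and the Lagrangian Grassmannian $LG(n)$. The
corresponding curves lie in $Sp_{2n}(\C)$, $SO_{2n+2}(\C)$ and $SO_{2n+1}(\C)$.
The main result of \cite{Ch} consists of explicit isomorphisms onto their
reduced coordinate rings:
\begin{enumerate}
\item $qH^*_\C(OG^o(n))\stackrel{\sim}{\to}\mo(\V^C_n)$,
\item $qH^*_\C(LG(n))\stackrel{\sim}{\to}\mo(\V^B_n)$,
\item $qH^*_\C(OG^e(n))\stackrel{\sim}{\to}\mo(\V^D_{n+1})$.
\end{enumerate}

The proof in \cite{Ch} has two parts. The first finds the points of $\V$. It
decomposes the centralizer of $e$ into Bruhat strata, cuts out their closures by
matrix coefficients of the fundamental representations, and solves the resulting
equations group by group. Type $D$ also needs a relation in the representation
ring, two parity cases and a computation of radicals. The second part shows that
the quantum cohomology ring is reduced, using the quantum Pieri rule and an
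orthogonality formula for $\Pt$-polynomials. Chaput, Manivel and Perrin
\cite[\S\S4--5]{CMP} obtained semisimplicity more quickly by counting points,
which shortens the second part but leaves the first as it is. Peterson's
description inside the flag variety is now known for all homogeneous spaces,
through the homology of the affine Grassmannian; see \cite{LR} and \cite{Chow}.

In this paper we replace the first part by the following observation. The Bruhat
condition forces certain entries of the first row of $u\in\V$ to vanish, and
that row determines $u$. In all three types the outcome is
\[
u=f(e)+a_N\theta,\qquad f(z)=1+a_1z+\dots+a_Nz^N,
\]
where $\theta$ is a fixed matrix, equal to zero in types $B$ and $C$. Such a
matrix preserves the bilinear form exactly when
\[
f(z)f(-z)\equiv1\pmod{z^{2N}},
\]
and the coefficients of this congruence are the relations of the quantum
cohomology ring. The only Lie theory we need is the Bruhat decomposition of a
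classical group. For the second part we count points as in \cite[\S5]{Ch} and
\cite{CMP}, and compare the count with the number of squarefree monomials. Like
\cite{Ch}, we start from the presentations of Kresch and Tamvakis. No statement
of \cite{Ch} is assumed.

Sections \ref{s:prelim} and \ref{s:qh} fix the notation, and Section
\ref{s:main} contains the whole proof of the three isomorphisms. The last two
sections are not needed for it. They recover the other two results of
\cite{Ch}: the Vafa-Intriligator type formulas in Section \ref{s:gw}, and the
description of the totally nonnegative points in Section \ref{s:tp}. References
to \cite{Ch} follow the arXiv version, two statements of which need a
correction; see the remarks after Theorems \ref{t:main} and \ref{t:tp}.

\section{PRELIMINARIES}\label{s:prelim}

\subsection{The three groups}
Fix $n\ge1$. We write $G\subset SL_M(\C)$ for the dual group, and attach to it
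two integers $m$ and $N$:
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&G&M&m&N&\text{homogeneous space}\\ \hline
C&Sp_{2n}(\C)&2n&n&n&OG^o(n)\\
B&SO_{2n+1}(\C)&2n+1&n+1&n+1&LG(n)\\
D&SO_{2n+2}(\C)&2n+2&n+1&n&OG^e(n)
\end{array}
\]
The realizations are those of \cite{Ch}. Put $i^*=M+1-i$. Let $\Phi$ be the
antidiagonal matrix with $\Phi_{i,i^*}=(-1)^{i+1}$ in types $B$ and $C$, and
$\Phi_{i,i^*}=1$ in type $D$. With $g^\dagger=\Phi g^t\Phi^{-1}$, we have
$G=\{g\in SL_M(\C)\mid gg^\dagger=1\}$.

Matrices act on row vectors, whose standard basis is $\eps_1,\dots,\eps_M$. Thus
$\eps_ig$ is the $i$-th row of $g$, and $G$ preserves
$\langle x,y\rangle=x\Phi y^t$. We say that a nonzero row \emph{ends in column
$j$} if its last nonzero entry is the $j$-th. Let $B^-$ and $U^+$ be the lower
triangular and the upper unitriangular matrices in $G$.

The Weyl group $W$ consists of the permutations of $\{1,\dots,M\}$ that commute
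with $i\mapsto i^*$, subject in type $D$ to making an even number of sign
changes. In every type an element $v\in W$ is determined by $v(1),\dots,v(n)$.
It is represented by a monomial matrix $\dot v$ with nonzero entries at the
places $(v(j),j)$.

Let $J$ be the set of all simple roots but the last, and put $w=w_0w_J$, where
$w_0$ and $w_J$ are the longest elements of $W$ and $W_J$. Both are involutions,
$w_0(i)=i^*$ for $i\le n$, and $w_J$ reverses $1,\dots,M-m$. Hence
\begin{equation}\label{e:w}
w^{-1}(i)=w_J(i)^*=m+i\qquad(1\le i\le n).
\end{equation}

\subsection{The matrices $e$ and $\theta$}
In types $B$ and $C$ put $e=\sum_{i<M}E_{i,i+1}$ and $\theta=0$. The vectors
$\eps_1e^k=\eps_{k+1}$, $0\le k<M$, form a basis. In type $D$ put
\begin{align*}
e&=\sum_{i=1}^n(E_{i,i+1}-E_{i^*-1,i^*})+E_{n,n+2}-E_{n+1,n+3},\\
\theta&=E_{1,n+2}-E_{1,n+1}+E_{n+2,M}-E_{n+1,M}.
\end{align*}
In this type a basis is formed by $\eta=\eps_{n+2}-\eps_{n+1}$ and the vectors
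\begin{equation}\label{e:chain}
\eps_1e^k=\begin{cases}
\eps_{k+1}&0\le k<n,\\
\eps_{n+1}+\eps_{n+2}&k=n,\\
2(-1)^{k-n}\eps_{k+2}&n<k\le2n.
\end{cases}
\end{equation}
The kernel of $e$ is spanned by $\eta$ and $\eps_M$. The matrix $\theta$ sends
$\eps_1$ to $\eta$, sends $\eta$ to $2\eps_M$, and kills $\eps_1e^k$ for
$k\ge1$. It follows that in all three types
\begin{equation}\label{e:rules}
e^\dagger=-e,\quad \theta^\dagger=-\theta,\quad e\theta=\theta e=0,\quad
\theta^2=(-1)^Ne^{2N},\quad e^{2N-2}\ne0.
\end{equation}
(In types $B$ and $C$ we have $e^{2N}=0$.)

\section{QUANTUM COHOMOLOGY RINGS AND PETERSON'S VARIETIES}\label{s:qh}

\subsection{The presentations}
For $a=(a_1,\dots,a_N)$ put $f(z)=1+a_1z+\dots+a_Nz^N$, with $a_0=1$ and $a_i=0$
for $i\notin\{0,\dots,N\}$. Then
\begin{equation}\label{e:R}
f(z)f(-z)=1+\sum_{k=1}^N(-1)^kR_kz^{2k},\qquad
R_k=a_k^2+2\sum_{i=1}^k(-1)^ia_{k+i}a_{k-i},
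\end{equation}
and $R_N=a_N^2$. Define
\[
A_N=\C[a_1,\dots,a_N]/(R_1,\dots,R_{N-1}),
\]
and let $Z_N\subset\C^N$ be the zero set of $R_1,\dots,R_{N-1}$.

Let $\D(n)$ be the set of strict partitions with parts at most $n$. It indexes
the Schubert classes $\tau_\lambda$ of $OG^o(n)\cong OG^e(n)$ and
$\sigma_\lambda$ of $LG(n)$. We write $qH^*_\C$ for quantum cohomology with
complex coefficients and $q$ for the quantum parameter.

\begin{theorem}[{\cite[Theorem 1]{KTo}, \cite[Theorem 1]{KTl}}]\label{t:KT}
There are isomorphisms
\begin{align*}
qH^*_\C(OG^e(n))&\cong A_n,&\tau_i&\mapsto a_i/2,& q&\mapsto a_n^2/4,\\
qH^*_\C(LG(n))&\cong A_{n+1},&\sigma_i&\mapsto a_i,& q&\mapsto2a_{n+1}.
\end{align*}
\end{theorem}

\subsection{The varieties}
\begin{definition}
Let $(U^+)^e$ be the centralizer of $e$ in $U^+$, and put
\[
\V=(U^+)^e\cap\overline{B^-\dot wB^-}.
\]
According to the type of $G$, this variety is denoted by $\V^C_n$, $\V^B_n$ or
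$\V^D_{n+1}$. Its reduced coordinate ring is $\mo(\V)$.
\end{definition}

In types $B$ and $C$ let $X_i(u)=u_{1,i+1}$. In type $D$ let
$X'_i(u)=u_{1,i+1}$ for $i<n$, and $X'_n(u)=\frac12(u_{1,n+1}+u_{1,n+2})$. These
are the coordinates used in \cite{Ch}.

\section{PROOF OF THE ISOMORPHISMS}\label{s:main}

\begin{theorem}[Peterson, Cheong]\label{t:main}
For every $n\ge1$ the following assignments, in which $1\le i\le n$, define
isomorphisms of $\C$-algebras.
\begin{enumerate}
\item $qH^*_\C(OG^o(n))\to\mo(\V^C_n)$, \ $\tau_i\mapsto\frac12X_i$.
\item $qH^*_\C(LG(n))\to\mo(\V^B_n)$, \ $\sigma_i\mapsto X_i$, \
$q\mapsto2X_{n+1}$.
\item $qH^*_\C(OG^e(n))\to\mo(\V^D_{n+1})$, \ $\tau_i\mapsto\frac12X'_i$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 4.6, 4.8 and 4.10 of \cite{Ch}. The factor $\frac12$ in (3)
is omitted there. It is needed for $n\ge2$, since $\tau_1^2=\tau_2$ while
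$(X'_1)^2=2X'_2$.
\end{remark}

We show first that $A_N=\mo(Z_N)$, and then that $Z_N\cong\V$.

\subsection{The ring $A_N$}

\begin{lemma}\label{l:ring}
The origin is the only point of $Z_N$ with $a_N=0$. For $c\ne0$ there are
exactly $2^{N-1}$ points with $a_N=c$. Moreover $A_N=\mo(Z_N)$.
\end{lemma}

\begin{proof}
Write $f(z)=\prod_{i=1}^N(1+x_iz)$ and $c=a_N=x_1\cdots x_N$. By \eqref{e:R},
$a$ lies in $Z_N$ if and only if
\begin{equation}\label{e:roots}
\prod_{i=1}^N(y-x_i^2)=y^N+(-1)^Nc^2 .
\end{equation}
If $c=0$, all $x_i$ vanish. If $c\ne0$, the right side has $N$ distinct nonzero
roots, so there are $2^N$ ways to choose a square root of each. Every choice has
product $\pm c$, and changing one sign negates the product. So $2^{N-1}$ choices
have product $c$.

For $k<N$, the relation $R_k=0$ replaces $a_k^2$ by a combination of the products
$a_{k-i}a_{k+i}$ with $i\ge1$. In a monomial, this keeps the sum of the indices
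and increases the sum of their squares, so it can be repeated only finitely
often. Hence every element of $A_N$ has the form $F=\sum_SF_S(a_N)\,a_S$, where
the $F_S$ are polynomials and $a_S$ runs over the $2^{N-1}$ squarefree monomials
in $a_1,\dots,a_{N-1}$.

Fix $c\ne0$. Every function on the $2^{N-1}$ points with $a_N=c$ is the
restriction of a polynomial. The $a_S$ therefore span these functions, and by
their number they form a basis. If $F$ vanishes on $Z_N$, it follows that
$F_S(c)=0$ for all $S$ and all $c\ne0$. Thus $F=0$.
\end{proof}

\subsection{The rows of a matrix in the Bruhat cell}

\begin{lemma}\label{l:rows}
Let $g\in G$.
\begin{enumerate}
\item If $g\in\overline{B^-\dot wB^-}$, then $g_{1,j}=0$ for $j>m+1$. In type
$D$ also $g_{1,n+1}=0$.
\item If the $i$-th row of $g$ ends in column $m+i$ for $i=1,\dots,n$, then
$g\in B^-\dot wB^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
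Write $g=b\dot vb'$ with $b,b'\in B^-$ and $v\in W$. The $i$-th row of
$\dot vb'$ ends in column $v^{-1}(i)$, and the first $k$ rows of $g$ span the
same space as those of $\dot vb'$. So the columns in which the nonzero vectors
of this space end are exactly $v^{-1}(1),\dots,v^{-1}(k)$.

Under the hypothesis of (2) these columns are also $m+1,\dots,m+k$, for each
$k\le n$. By \eqref{e:w}, $v^{-1}$ and $w^{-1}$ agree on $1,\dots,n$, so $v=w$.

The conditions in (1) are closed, so we may assume $v=w$. Then the first row of
$g$ ends in column $m+1$. In type $D$ this says $g_{1,n+2}\ne0$, and
$0=\langle\eps_1g,\eps_1g\rangle=2g_{1,n+1}g_{1,n+2}$.
\end{proof}

\subsection{The elements of $\V$}
For $a\in\C^N$ put
\[
u_a=f(e)+a_N\theta .
\]
This matrix is upper unitriangular and commutes with $e$. Its first row is
\begin{equation}\label{e:first}
\eps_1u_a=\begin{cases}
(1,a_1,\dots,a_N,0,\dots,0)&\text{in types $B$ and $C$},\\
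(1,a_1,\dots,a_{n-1},0,2a_n,0,\dots,0)&\text{in type $D$}.
\end{cases}
\end{equation}
By \eqref{e:rules} and \eqref{e:R},
\[
u_au_a^\dagger=f(e)f(-e)-a_N^2\theta^2=1+\sum_{k=1}^{N-1}(-1)^kR_k(a)\,e^{2k}.
\]
The nonzero powers of a nilpotent matrix are linearly independent. Hence
\begin{equation}\label{e:group}
u_a\in G\iff a\in Z_N .
\end{equation}

\begin{proposition}\label{p:iso}
The map $a\mapsto u_a$ is an isomorphism of $Z_N$ onto $\V$. If $a\in Z_N$ is
not the origin, then $u_a\in B^-\dot wB^-$.
\end{proposition}

\begin{proof}
Let $u\in\V$. By Lemma \ref{l:rows}(1) and \eqref{e:first}, there is a unique
$a\in\C^N$ with $\eps_1u=\eps_1u_a$. Both matrices commute with $e$, so they
agree on every $\eps_1e^k$. In types $B$ and $C$ this gives $u=u_a$. In type $D$
the vector $\eta$ remains. Since $\eta u$ is killed by $e$ and $u$ is
unitriangular, $\eta u=\eta+c\,\eps_M$ for some $c$. Then
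\[
0=\langle\eps_1,\eta\rangle=\langle\eps_1u,\eta u\rangle=-2a_n+c,
\]
so $\eta u=\eta u_a$. Thus $u=u_a$ in every type, and $a\in Z_N$ by
\eqref{e:group}.

Conversely, let $a\in Z_N$ be nonzero. Then $u_a\in(U^+)^e$ by \eqref{e:group},
and $a_N\ne0$ by Lemma \ref{l:ring}. The first row of $u_a$ ends in column $m+1$
by \eqref{e:first}. For $2\le i\le n$ the $i$-th row is
$\eps_1e^{i-1}u_a=\eps_1e^{i-1}f(e)$. It ends where $\eps_1e^{N+i-1}$ does,
namely in column $m+i$ (in type $D$, use \eqref{e:chain}). By Lemma
\ref{l:rows}(2), $u_a\in B^-\dot wB^-$. The same holds for the points
$(ta_1,\dots,t^Na_N)$ of $Z_N$ with $t\ne0$, and letting $t\to0$ shows that
$u_0=1$ lies in $\V$ too.

So $a\mapsto u_a$ is a polynomial bijection from $Z_N$ to $\V$. By
\eqref{e:first} its inverse is given by the linear functions $X_i$, or $X'_i$ in
type $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
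Lemma \ref{l:ring} and Proposition \ref{p:iso} give $A_N=\mo(Z_N)\cong\mo(\V)$,
with $a_i$ corresponding to $X_i$ or $X'_i$. Compose this with Theorem
\ref{t:KT}.
\end{proof}

\section{GROMOV-WITTEN INVARIANTS}\label{s:gw}

The argument of this section is that of \cite{R} and \cite[\S7]{Ch}, carried out
on the finite set $a_N=\pm1$. For $i\ge j\ge0$ put
\[
\Qt_{i,j}=a_ia_j+2\sum_{k=1}^j(-1)^ka_{i+k}a_{j-k}.
\]
For a partition $\pi$ with $l(\pi)$ nonzero parts, append a zero part if $l(\pi)$
is odd. Let $\Qt_\pi$ be the Pfaffian of the skew matrix with entries
$\Qt_{\pi_i,\pi_j}$ above the diagonal, and let $\Pt_\pi=2^{-l(\pi)}\Qt_\pi$. We
regard these as symmetric polynomials in $x_1,\dots,x_N$ through
$f(z)=\prod(1+x_iz)$. We use three published facts.
\begin{enumerate}
\item[(a)] In Theorem \ref{t:KT}, $\tau_\lambda\mapsto\Pt_\lambda$ and
$\sigma_\lambda\mapsto\Qt_\lambda$ for all $\lambda\in\D(n)$
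\cite[Theorem 1]{KTo}, \cite[Theorem 1]{KTl}.
\item[(b)] $\Qt_{\pi\cup(k,k)}=R_k\Qt_\pi$ and $\Qt_{(N,\pi)}=a_N\Qt_\pi$
\cite[\S4]{PR}.
\item[(c)] $\prod_{k,l=1}^N(1+x_ky_l)=\sum_\pi P_\pi(x)\Qt_\pi(y)$, where $\pi$
runs over the partitions inside an $N\times N$ square and $P_\pi$ is the
Hall-Littlewood polynomial with parameter $-1$. This is the Cauchy identity of
\cite[III.5, Example 7]{Mac} with complete and elementary symmetric functions of
$y$ interchanged; see \cite[\S4]{PR}.
\end{enumerate}

Let $\Omega$ consist of the $2^N$ sets $x=\{x_1,\dots,x_N\}$ whose squares are
the $N$ distinct $N$-th roots of $(-1)^{N+1}$. By \eqref{e:roots} these are the
points of $Z_N$ with $a_N=\pm1$. (In \cite{Ch}, $x$ and its complex conjugate
$\bar x$ are written $\zeta^J$ and $\zeta^{J^*}$.) Put
$\Vand(x)=\prod_{k<l}(x_k-x_l)$. For $\pi\in\D(N)$ and a function $F$ on
$\Omega$, define
\[
c_\pi(F)=\frac1{(2N)^N}\sum_{j=0}^{\lfloor(N-l(\pi))/2\rfloor}\ \sum_{x\in\Omega}
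F(x)\,P_{(N^{2j},\pi)}(\bar x)\,|\Vand(x)|^2 .
\]
For $\nu\in\D(n)$ let $\hat\nu$ be its complement in $\{1,\dots,n\}$.

\begin{theorem}[Cheong]
Let $\lambda,\mu,\nu\in\D(n)$ and $d\ge0$.
\begin{enumerate}
\item Take $N=n$. If $|\lambda|+|\mu|=|\nu|+2nd$, then
\[
\langle\tau_\lambda,\tau_\mu,\tau_{\hat\nu}\rangle_d
=2^{l(\nu)+2d}\,c_\nu(\Pt_\lambda\Pt_\mu).
\]
\item Take $N=n+1$, and let $\pi=\nu$ for $d$ even and $\pi=(N,\nu)$ for $d$
odd. If $|\lambda|+|\mu|=|\nu|+(n+1)d$, then
\[
\langle\sigma_\lambda,\sigma_\mu,\sigma_{\hat\nu}\rangle_d
=2^{-d}\,c_\pi(\Qt_\lambda\Qt_\mu).
\]
\end{enumerate}
The remaining invariants vanish for reasons of degree.
\end{theorem}

\begin{proof}
For $x,y\in\Omega$ we have
\[
|\Vand(x)|^2\prod_{k,l}(1+\bar x_ky_l)=(2N)^N\delta_{x,y}.
\]
Indeed, if $x\ne y$, then $y_l=-x_k$ for some $k,l$. If $x=y$, the left side is
$2^N\prod_{k\ne l}(1-\bar x_k^2x_l^2)=2^NN^N$.

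Multiply by $F(x)$, sum over $x$, and expand by (c). By (b), the term $\Qt_\pi$
vanishes on $\Omega$ if $\pi$ repeats a part smaller than $N$, and
$\Qt_{(N^{2j},\pi)}=\Qt_\pi$ on $\Omega$. This gives
$F=\sum_{\pi\in\D(N)}c_\pi(F)\Qt_\pi$. Since $|\D(N)|=|\Omega|$, these $\Qt_\pi$
are a basis of the functions on $\Omega$.

The invariant in question is the coefficient of $q^d\tau_\nu$ in
$\tau_\lambda\tau_\mu$, or of $q^d\sigma_\nu$ in $\sigma_\lambda\sigma_\mu$. In
these products $\nu$ determines $d$. On $\Omega$ we have
$q^d\tau_\nu=2^{-l(\nu)-2d}\Qt_\nu$ and $q^d\sigma_\nu=2^d\Qt_\pi$. Compare
coefficients.
\end{proof}

\section{TOTAL POSITIVITY}\label{s:tp}

As in \cite[\S8]{Ch}, let $G$ be of type $B$ or $C$. For our realizations,
Lusztig's totally nonnegative part of $U^+$ consists of the elements all of
whose minors are nonnegative \cite{BZ}. Let $\V(\R_{\ge0})$ be its intersection
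with $\V$, and put $\V(\R_{>0})=\V(\R_{\ge0})\cap B^-\dot wB^-$. By Proposition
\ref{p:iso}, $\V(\R_{>0})=\V(\R_{\ge0})\setminus\{1\}$.

\subsection{The positive ray}
Put $\phi=\pi/2N$, and let $x^0$ consist of the numbers
$\exp(\sqrt{-1}\,(N+1-2j)\phi)$, $1\le j\le N$. It is the only element of
$\Omega$ contained in the open right half-plane. Write
$\prod(1+x^0_jz)=\sum b_kz^k$; this is the Butterworth polynomial. The Gaussian
binomial theorem gives
\begin{equation}\label{e:rec}
b_k\sin k\phi=b_{k-1}\cos(k-1)\phi\qquad(k\ge1).
\end{equation}
In particular $b_1,\dots,b_N>0$ and $b_N=1$. Let $u(t)\in\V$ be the matrix $u_a$
with $a_k=t^kb_k$.

We take one result from type $A$. By \cite[Theorem 8.4]{R}, the upper triangular
Toeplitz matrix of size $2N$ with first row $(1,tb_1,\dots,t^Nb_N,0,\dots,0)$
has nonnegative minors for $t\ge0$. It contains $u(t)$ as a submatrix, so
$u(t)\in\V(\R_{\ge0})$ for $t\ge0$.

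The next formula takes the place of the Perron-Frobenius argument in \cite{Ch}.
It is a form of the known principal specialization of Schur $Q$-functions, and
parallels the closed formulas in \cite{R}.

\begin{lemma}\label{l:prod}
For $\lambda\in\D(N)$,
\[
\Qt_\lambda(x^0)=\prod_ib_{\lambda_i}\prod_{i<j\le l(\lambda)}
\frac{\sin(\lambda_i-\lambda_j)\phi}{\sin(\lambda_i+\lambda_j)\phi}>0 .
\]
\end{lemma}

\begin{proof}
Let $i>j\ge0$ with $i+j<2N$, and put $s=\sin(i+j)\phi$. We show by induction on
$j$ that $\Qt_{i,j}(x^0)=b_ib_j\sin((i-j)\phi)/s$. This is clear for $j=0$. For
$j>0$, the definition of $\Qt_{i,j}$, the induction hypothesis and \eqref{e:rec}
give in turn
\begin{align*}
b_ib_j-\Qt_{i,j}(x^0)&=b_{i+1}b_{j-1}+\Qt_{i+1,j-1}(x^0)\\
&=2b_{i+1}b_{j-1}\sin((i+1)\phi)\cos((j-1)\phi)/s\\
&=2b_ib_j\cos(i\phi)\sin(j\phi)/s ,
\end{align*}
which is the claim. Now apply Schur's identity \cite[III.8]{Mac}
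\[
\operatorname{Pf}\Bigl(\frac{y_i-y_j}{y_i+y_j}\Bigr)
=\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}
\]
with $y_i=\tan\lambda_i\phi$, letting $y_1\to\infty$ if $\lambda_1=N$.
\end{proof}

\subsection{Total positivity in $\V^C_n$ and $\V^B_n$}
We regard the Schubert classes as functions on $\V$ by Theorem \ref{t:main}.

\begin{theorem}\label{t:tp}
Let $\V$ be $\V^C_n$ or $\V^B_n$, and let $u\in\V$.
\begin{enumerate}
\item $\V(\R_{\ge0})=\{u(t)\mid t\ge0\}$ and $\V(\R_{>0})=\{u(t)\mid t>0\}$.
\item $u\in\V(\R_{>0})$ if and only if all Schubert classes are positive at $u$.
\item $u\in\V(\R_{\ge0})$ if and only if all Schubert classes are nonnegative at
$u$ and, in the case $\V=\V^B_2$, also $q(u)\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The last condition is missing from \cite[Theorem 8.2]{Ch} and cannot be dropped.
The matrix $1-e^3$ lies in $\V^B_2$ and has negative entries, but
$\sigma_\emptyset,\sigma_1,\sigma_2,\sigma_{2,1}$ take the values $1,0,0,2$
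there.
\end{remark}

\begin{proof}
For (1) we use the link between total nonnegativity and stable polynomials, due
to Asner \cite{As}. Let $u_a\ne1$ have nonnegative minors. Then $a_N=t^N$ with
$t>0$, and
\[
p(s)=s^N+a_1s^{N-1}+\dots+a_N=\prod_i(s+tx_i)
\]
for some $x\in\Omega$. Rows $1,\dots,N-1$ and columns $2,4,\dots,2N-2$ of $u_a$
form the matrix $H=(a_{2j-i})$. Orlando's formula \cite[Ch.~XV]{Ga} gives
$\det H=\prod_{i<j}t(x_i+x_j)\ne0$. A nonsingular matrix with nonnegative minors
has positive leading principal minors \cite[Ch.~XIII]{Ga}. Those of $H$,
together with $a_N\det H$, are the $N$ Hurwitz determinants of $p$. By the
Routh-Hurwitz criterion \cite[Ch.~XV]{Ga}, the roots of $p$ have negative real
part. Hence $x=x^0$ and $u_a=u(t)$.

By Lemma \ref{l:prod} and homogeneity, the Schubert classes are positive at
$u(t)$ for $t>0$. At $u(0)=1$ those of positive degree vanish. Also
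$q(u(t))\ge0$ for $t\ge0$. So for (2) and (3) it remains to show that a point
$u=u_a$ satisfying either Schubert condition is some $u(t)$ with $t\ge0$.

We first check that $a_N\ge0$. In type $C$ we have $a_N=2\tau_n$. In type $B$,
the functions $a_0,\dots,a_{N-1}$ are Schubert classes and $R_{N-1}=0$ reads
$a_{N-1}^2=2a_{N-2}a_N$. This suffices if $a_{N-2}>0$, and in particular for
(2). Otherwise $N\ge3$ and $a_{N-2}=a_{N-1}=0$. If $N\ge4$, then
$2a_N=\Qt_{N-2,2}$ at $u$, which is a Schubert class for $N\ge5$ and is $R_2=0$
for $N=4$. If $N=3$, then $2a_N=q(u)\ge0$ by hypothesis.

If $a_N=0$, then $u=u(0)$. Otherwise choose $t>0$ with $t^N=a_N$, so that $u$
and $u(t)$ are both points of the algebra $\mo(\V)/(q-q(u))$. This algebra has
the Schubert basis, which we write $s_\lambda$. By the symmetry of Gromov-Witten
invariants, the nondegenerate pairing
$(s_\lambda,s_{\hat\mu})=\delta_{\lambda,\mu}$ satisfies
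$(\alpha\beta,\gamma)=(\alpha,\beta\gamma)$. Put
$\chi=\sum_\lambda s_\lambda(u)\,s_{\hat\lambda}$. Then
$(\chi,\gamma)=\gamma(u)$ for every $\gamma$, and therefore
$\chi\beta=\beta(u)\chi$ for every $\beta$. Evaluate this at $u(t)$. There
$\chi$ is positive, because all its terms are nonnegative and
$s_\emptyset(u)=1$. So $\beta(u(t))=\beta(u)$ for every $\beta$, and $u=u(t)$.
\end{proof}

\end{document}
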